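\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{cl}[theorem]
\newcommand{\claim}[1]{\par\smallskip\noindent\refstepcounter{cl}\textbf{Claim \thecl.} \emph{#1}\par\noindent}
\newcommand{\qedc}{\hfill$\diamond$\par\smallskip}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\dia}{\mathrm{diamond}}
\newcommand{\gem}{\mathrm{gem}}
\newcommand{\pg}{\overline{P_2+P_3}}
\newcommand{\To}{\Rightarrow}
\newcommand{\both}{\leftrightarrow}
\newcommand{\nto}{\nrightarrow}
\newcommand{\M}{\mathsf M}
\newcommand{\C}{\mathsf C}
\newcommand{\Hh}{\mathsf H}
\newcommand{\ul}{\underline}
\newcommand{\sm}{\setminus}

\title{Clique-Width: Dichotomies for Bigenic Classes and Their Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
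\noindent
An atom is a graph with no clique cut-set. Dabrowski, Masa\v r\'ik, Novotn\'a, Paulusma and Rz\k a\.zewski decided whether $(H_1,H_2)$-free atoms have bounded clique-width for all but 18 pairs $(H_1,H_2)$. Nine of these pairs come from the five open cases of the same question for all $(H_1,H_2)$-free graphs. We settle all of these cases and so complete both classifications. The five classes have bounded clique-width. Of the other nine pairs, seven give atoms of bounded clique-width and two do not. Our main tool is a family of configurations that no hereditary class of unbounded clique-width can avoid.
\end{abstract}

\section{Introduction}

Many hard problems, {\sc Colouring} among them, are polynomial-time solvable on classes of bounded clique-width~\cite{KR,OS}. For {\sc Colouring} and several other problems, Tarjan's decomposition~\cite{T} shows that on a hereditary class it is enough for the \emph{atoms}, the graphs without a clique cut-set, to have bounded clique-width.

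\medskip\noindent{\bf Our Focus.}
We consider \emph{bigenic} classes, which are defined by two forbidden induced subgraphs. We ask which of them have bounded clique-width, and which of them have atoms of bounded clique-width. Notation is explained in Section~\ref{s-pre}.

\medskip\noindent{\bf Known Results.}
The first question has been answered up to five cases; see the survey~\cite{DJP}, and~\cite{DDP} for the closest results on triangle-free and diamond-free graphs. For the second, Gaspers, Huang and Paulusma~\cite{GHP} proved that $(C_4,P_6)$-free atoms have bounded clique-width. Dabrowski, Masa\v r\'ik, Novotn\'a, Paulusma and Rz\k a\.zewski~\cite{DMNPR} proved the same for $(2P_2,\pg)$-free atoms and asked whether $2P_2$ can be replaced by $P_5$. Their classification leaves 18 pairs open.

\medskip\noindent{\bf Our Results.}
We first settle the five cases from~\cite{DJP}.

\begin{theorem}\label{t-five}
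The class of $(H_1,H_2)$-free graphs has bounded clique-width if $(H_1,H_2)$ is $(K_3,S_{1,2,3})$, $(K_3,P_1+S_{1,1,3})$, $(\dia,P_1+P_5)$, $(\dia,P_1+P_2+P_3)$ or $(\gem,P_2+P_3)$.
\end{theorem}

The next theorem extends the main theorem of~\cite{DMNPR} in two directions and answers the question above.

\begin{theorem}\label{t-atoms}
The class of $(H_1,H_2)$-free atoms has bounded clique-width if $(H_1,H_2)$ is $(\pg,P_5)$, $(\pg,P_2+P_3)$, $(\dia,P_6)$, $(W_4,P_5)$ or $(C_4,P_2+P_4)$.
\end{theorem}

\begin{theorem}\label{t-unb}
The classes of $(C_4,3P_2)$-free atoms and $(W_4,P_2+P_3)$-free atoms have unbounded clique-width.
\end{theorem}

Two pairs are \emph{equivalent} if one arises from the other by swapping the two graphs, complementing both, or exchanging $3P_1$ and $P_1+P_3$, any number of times. We obtain two dichotomies.

\begin{theorem}\label{t-main}
Let $\mathcal G$ be a bigenic class.
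\begin{enumerate}
\item $\mathcal G$ has bounded clique-width if and only if its pair is equivalent to a pair $(H_1,H_2)$ such that
\begin{enumerate}[(i)]
\item $H_1\ssi P_4$;
\item $H_1=K_s$ and $H_2=tP_1$ for some $s,t\ge1$;
\item $H_1\ssi\overline{P_1+P_3}$ and $H_2\ssi K_{1,3}+3P_1$, $K_{1,3}+P_2$, $P_1+S_{1,1,3}$ or $S_{1,2,3}$;
\item $H_1\ssi\dia$ and $H_2\ssi 3P_1+P_2$, $P_1+P_2+P_3$ or $P_1+P_5$;
\item $H_1\ssi\gem$ and $H_2\ssi P_1+P_4$, $P_2+P_3$ or $P_5$;
\item $H_1\ssi K_3+P_1$ and $H_2\ssi K_{1,3}$; or
\item $H_1\ssi\overline{2P_1+P_3}$ and $H_2\ssi 2P_1+P_3$.
\end{enumerate}
\item The atoms of $\mathcal G$ have bounded clique-width if and only if $\mathcal G$ does, or $\mathcal G$ is contained in the class of $(C_4,P_6)$-free graphs or in one of the five classes of Theorem~\ref{t-atoms}.
\end{enumerate}
\end{theorem}

In Section~\ref{s-sch} we show that every hereditary class of unbounded clique-width contains a configuration that we call a \emph{scheme}. Schemes generalize the patterns of Brignall and Cocks~\cite{BC}, and their rows resemble the chains of Chudnovsky, Kim, Oum and Seymour~\cite{CKOS}. The proof rests on the Separator Lemma from a recent preprint of Duron, M\"ahlmann and Toru\'nczyk~\cite{DMT}. We prove Theorems~\ref{t-five}--\ref{t-main} in Sections~\ref{s-five}--\ref{s-main}.

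\section{Preliminaries}\label{s-pre}

\subsection{General Graph Terminology}

We write $H\ssi G$ if $H$ is an induced subgraph of $G$, and ``contains'' always refers to induced subgraphs. We write $+$ for disjoint union and $u\sim v$ for adjacency. The tree $S_{h,i,j}$ consists of a \emph{centre} and three \emph{legs} with $h$, $i$ and $j$ vertices. The diamond, the gem, the paraglider and $W_4$ are the complements of $2P_1+P_2$, $P_1+P_4$, $P_2+P_3$ and $P_1+2P_2$. A \emph{hole} is an induced cycle of length at least five. A \emph{co-path} is the bipartite complement of a path. The \emph{trace} of a vertex on a set is its neighbourhood in that set. A vertex is \emph{mixed} on a set if it has a neighbour and a non-neighbour there.

A graph is $C_4$-free, $W_4$-free or paraglider-free exactly when the common neighbours of any two non-adjacent vertices induce a complete, a $P_3$-free or a complete multipartite graph, respectively. In a $P_5$-free graph no vertex is mixed on two anticomplete connected sets. If $X$ and $F$ are non-empty anticomplete sets in an atom, then $N(X)$ is not a clique.

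\subsection{Clique-width}

We need only the following properties of clique-width. Boundedness is preserved by a bounded number of vertex deletions, subgraph complementations and bipartite complementations~\cite{KLM}, and by adding twins or pendant vertices. Subdivided walls have unbounded clique-width~\cite{LR}. The classes of $(K_3,P_6)$-free, $(3P_1,\pg)$-free, $(\dia,P_2+P_3)$-free and $(\dia,4P_1)$-free graphs have bounded clique-width~\cite{DJP}, as do $(C_4,P_6)$-free atoms~\cite{GHP}.

The \emph{cut-rank} $\rho(Z)$ is the binary rank of the adjacency matrix between $Z$ and $V(G)\sm Z$. Rank-width is the branch-width of $\rho$.

\begin{lemma}[\cite{OS}]\label{l-wl}
A class has bounded clique-width if and only if it has bounded rank-width. A graph of rank-width greater than $k$ has a set $W$ of size $k$ with $\rho(Z)\ge\min(|W\cap Z|,|W\sm Z|)$ for every vertex set $Z$.
\end{lemma}

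The following is a special case of the lemma on titanic partitions in~\cite{HO}.

\begin{lemma}\label{l-tit}
Let $G$ have rank-width at most $k$, and let $\rho(X)\le k$. Suppose that every partition of $X$ into three possibly empty parts has a part of cut-rank at least $\rho(X)$. Then $\rho$ has a branch-decomposition of width at most $k$ whose leaves are $X$ and the single vertices outside $X$.
\end{lemma}

\section{Schemes}\label{s-sch}

A \emph{scheme} is a function $f:\mathbb Z^2\to\{0,1\}$. We call the integers \emph{letters}. We write $s\to t$, and speak of an \emph{arc}, if $f(s,t)=1$. We write $s\both t$ if both arcs are present, and $s\To t$ if $s\to t$ and $t\nto s$. Two letters are \emph{twisted} if there is exactly one arc between them, and \emph{anticomplete} if there is none.

The graph $G_f$ has a vertex $s_i$ for each letter $s$ and each \emph{row} $i\in\mathbb Q$. Order the vertices by row, and within a row by letter. If $s_i$ precedes $t_j$, then
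\[
s_i\sim t_j\iff s\to t,\qquad\text{except that this rule is inverted when $i=j$ and $t=s+1$.}
\]
A class \emph{contains} $f$ if it contains every finite induced subgraph of $G_f$.

We describe induced subgraphs by \emph{words}. In a word such as $x[yz]w$, each bracket and each unbracketed letter occupies its own row, and rows increase from left to right. A bracket holds consecutive letters. We may underline the centre of a subdivided claw.

The vertices with letter $y$ form the \emph{layer} $Y$. It is a clique or an independent set, and we call $y$ a \emph{clique letter} or a \emph{stable letter} accordingly. Repeating an unbracketed letter creates a twin. A \emph{far} vertex is one placed before, or after, all others under consideration. It \emph{sees} or \emph{misses} each layer entirely.

The \emph{link} between $y$ and $z=y+1$ is $\M$ (a matching) if they are anticomplete, $\C$ (a co-matching) if $y\both z$, $+$ if $y\To z$, and $-$ if $z\To y$. The last two are half-graphs, and we denote either by $\Hh$. We use three observations throughout.
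\begin{enumerate}[(S1)]
\item \emph{Reversal}, that is, replacing $f(s,t)$ by $f(-t,-s)$, reverses the letters and preserves $G_f$ and the link types.
\item In a word made of consecutive letters in increasing order, the adjacency of each consecutive pair can be chosen freely by placing brackets.
\item For consecutive $x,y,z$, the vertex $z_0$ distinguishes $y_{-1}$ from $y_0$, but not $x_{-1}$ from $x_0$.
\end{enumerate}

A scheme is \emph{plain} if only consecutive letters are twisted. It is \emph{splittable} in a class $\mathcal C$ if there are a word $\omega$, a letter $a$, two insertion points in $\omega$ and a constant $c$ with the following property. For every copy of $\omega$ in a graph of $\mathcal C$, some set of cut-rank at most $c$ contains all vertices whose trace on the copy is that of an $a$ inserted at the first point, and no vertex whose trace is that of an $a$ inserted at the second.

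An \emph{$(m,r)$-pattern} is a graph on $[m]\times[r]$ in which every set $[m]\times\{s\}$ is a clique or independent, and non-consecutive sets are complete or anticomplete to each other. Moreover, for each $s<r$, one of the relations $=,\ne,<,\le,>,\ge$ between $i$ and $i'$ decides whether $(i,s)\sim(i',s+1)$.

\begin{lemma}[Separator Lemma~\cite{DMT}]\label{l-sep}
Suppose that, for some $m$ and $r$, no graph in $\mathcal C$ contains an $(m,r)$-pattern. Then there are a constant $k$ and a function $h$ such that for all $n$, all $G\in\mathcal C$ and all $W\subseteq V(G)$ with $|W|\ge h(n)$, there is a partition $P_1,\dots,P_n$ of $V(G)$ with the following properties. Every part meets $W$, and for each $\alpha$ the adjacency matrix between $L_\alpha=\bigcup_{\beta<\alpha}P_\beta$ and $R_\alpha=\bigcup_{\beta>\alpha}P_\beta$ has rank at most $k$.
\end{lemma}

\begin{theorem}\label{t-tool}
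Every hereditary class $\mathcal C$ of unbounded clique-width contains a scheme that is plain or is not splittable in $\mathcal C$.
\end{theorem}

\begin{proof}
Suppose first that $\mathcal C$ contains $(m,r)$-patterns for all $m,r$. In a pattern put $o_1=r$. Put $o_{s+1}=o_s-1$ if the $s$th relation is $\le$ or $>$, and $o_{s+1}=o_s$ otherwise. The vertices $(2n+o_s,s)$, with $n$ as the row, form a piece of a plain scheme. The pigeonhole principle and K\H onig's lemma give a plain scheme in $\mathcal C$.

So assume that Lemma~\ref{l-sep} applies. A \emph{$(q,d)$-layout} of length $n$ consists of $G\in\mathcal C$, a partition $Q_0,\dots,Q_n$ of $V(G)$, a set $W$, a colouring $\gamma$ with a fixed set of $q_0$ colours, and a $0/1$ function $g$, such that:
\begin{enumerate}[(L1)]
\item if $u\in Q_a$, $v\in Q_b$ and $b\ge a+3$, then $u\sim v$ if and only if $g(\gamma(u),\gamma(v))=1$;
\item $W$ meets every part, and $\rho(Z)\ge\min(|W\cap Z|,|W\sm Z|)-d$ for all $Z$;
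\item at most $q$ colours occur on $Q_1\cup\dots\cup Q_{n-1}$.
\end{enumerate}

Arbitrarily long layouts with $d=0$ exist. Apply Lemma~\ref{l-sep} to a set $W$ from Lemma~\ref{l-wl}. Each $L_\alpha$ splits into at most $2^k$ numbered classes according to traces on $R_\alpha$. For $\alpha<\beta$, every class at $\alpha$ lies in a class at $\beta$. By Ramsey's theorem there are $1<\alpha_0<\dots<\alpha_{n-1}$ for which this map on class numbers is always the same. Cut $V(G)$ at the sets $L_{\alpha_a}$ to get $Q_0,\dots,Q_n$. Colour $v\in Q_a$ by its class at $\alpha_a$ and by the set of classes at $\alpha_{a-2}$ adjacent to it, where these are defined. Then (L1) holds.

Take the least $q$ for which, for some $d$, there are arbitrarily long $(q,d)$-layouts. In a layout, draw an arrow from $u$ to $v\ne u$ if their adjacency differs from $g(\gamma(u),\gamma(v))$. A set that no arrow leaves has cut-rank at most $q_0$. So by (L2) there is a directed path from the first $q_0+d+1$ parts to the last $q_0+d+1$ parts. Take a shortest one. Along it, the adjacency of a vertex to a later vertex is given by $g$, except that it is inverted for consecutive vertices.

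An arrow advances by at most two parts, so every long interval of parts contains a long subpath. Divide the parts into many long intervals, and choose a subpath on $2r+1$ vertices in every second one. Many of these subpaths have the same colour sequence, and by (L1) they are rows of a scheme. By K\H onig's lemma there is one scheme $f$, whose letters are coloured, such that every word of $f$ is realized in this way with arbitrarily long unused intervals between its rows.

Suppose that $f$ is splittable, and realize $\omega$. The vertices with the colour of $a$ in an unused interval, apart from those in its first two and last two parts, have the trace of an inserted $a$. So a set $Z$ with $\rho(Z)\le c$ contains all of them in one interval and none of them in another. By (L2), $Z$ or its complement has at most $c+d$ vertices of $W$. Delete that side. This lowers cut-ranks by at most $c$ and removes the colour of $a$ from a long interval. Merge the parts outside this interval into two end parts, and merge parts that now miss $W$ with their neighbours. We get arbitrarily long $(q-1,d+c)$-layouts, a contradiction.
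\end{proof}

\noindent{\bf Convention.}
When we place a scheme in a graph, we use a bounded number of letters and as many rows as needed, and we discard rows freely. If auxiliary vertices are attached to the rows, then by Ramsey's theorem we assume that adjacency and equality depend only on the roles of the vertices and on the order of their rows.

\section{The Proof of Theorem~\ref{t-five}}\label{s-five}

\subsection{Thin Schemes}

A scheme is \emph{thin} if all letters are stable and every triangle is a bracket $[xyz]$. A triangle with an unbracketed stable letter extends to a diamond, so diamond-free schemes without clique letters are thin. Letters with $a\To b\To c\To a$ form a \emph{cyclic triple}.

\begin{lemma}\label{l-rules}
Let $f$ be thin and let $G_f$ be $S_{1,2,3}$-free or $(P_1+S_{1,1,3})$-free.
\begin{enumerate}[(R1)]
\item If $a\To b\To c$, then $c\To a$.
\item If $a\To b$, $c\To b$ and $c\To d$, then $a\To d$.
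\item If $y,z$ have link $\M$ (in either order), then no letter $c$ has $c\to y$ and $z\to c$.
\item Let $x,y,z$ be consecutive. The two links are not both $+$. Either $x$ and $z$ are anticomplete, or $[xyz]$ is a triangle. In the latter case $x\To z\To y\To x$ or both links are $\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each word below is an $S_{1,2,3}$ in which the end of the shortest or the longest leg is unbracketed. Repeating that letter yields $P_1+S_{1,1,3}$.

(R1) Thinness gives $a\nto c$. If also $c\nto a$, use $bcbab\ul cb$.

(R2) By thinness, $a,c$ are anticomplete, and so are $b,d$. So (R1) excludes $d\To a$. If $a,d$ are anticomplete, use $ab\ul cbdcd$. If $a\both d$, use $dcbca\ul ba$.

(R3) Thinness gives $c\nto z$ and $y\nto c$. Use $cyc[\ul yz]zc$.

(R4) If both links are $+$, then $x\nto z$ by thinness; use $y[xyz]y\ul zy$. If $x\to z$, then by (S2) and thinness $[xyz]$ is a triangle and both links are $\M$ or $-$. Two different links contradict (R3), and two links $-$ give a cyclic triple by (R1). If $z\To x$, then thinness gives $z\nto y$ and $y\nto x$, so both links are $\M$ or $+$. Two different links contradict (R3). For two links $\M$, use $\ul zx[xy][xyz]$.
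\end{proof}

\begin{lemma}\label{l-copy}
Let $f$ be thin and $G_f$ be $S_{1,2,3}$-free. Let $y,z,w$ be consecutive in either direction, where $yz$ is $\M$ and $y,w$ are anticomplete. Then $zw$ is not $\C$, and every far vertex that sees $y$ also sees $w$.
\end{lemma}

\begin{proof}
For the first statement use $[y\ul z][yzw][zw]$. A far vertex that sees $y$ misses $z$. If it also misses $w$, it is the centre of an $S_{1,2,3}$ whose legs form $y[yz][yzw]$.
\end{proof}

\begin{lemma}\label{l-tf}
If $G_f$ is triangle-free, and $S_{1,2,3}$-free or $(P_1+S_{1,1,3})$-free, then it contains arbitrarily long paths or arbitrarily long co-paths.
\end{lemma}

\begin{proof}
By (R4), letters at distance two are anticomplete. So by (R1), adjacent $\Hh$ links have opposite signs. Suppose that all links are $\Hh$. By (R2) and induction, $a\To b$ for all $a$ of one parity and all $b$ of the other, and letters of equal parity are anticomplete. Seven consecutive letters $[ababa\ul ba]$ followed by one more $a$ give $P_1+S_{1,2,3}$. So some link is $\M$ or $\C$.

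\smallskip\noindent\emph{Case 1: $G_f$ is $(P_1+S_{1,1,3})$-free.}
This graph appears if two vertices have a common neighbour, a common non-neighbour, and two and one private neighbours respectively, with these five vertices independent. Two vertices of a layer have such a configuration if its two links are of different kinds among $\M,\C,\Hh$. So all links are $\M$ or all are $\C$.

If all are $\M$, a far vertex that sees a layer would supply the common neighbour. So there are no arcs and the rows are paths.

If all are $\C$, we show by induction on the distance that letters at even distance are anticomplete and that letters at odd distance have both arcs. The even step follows from triangle-freeness. In the odd step let $y,z,w$ be consecutive, let $t\both w$, and let $t$ be anticomplete to $z$. If a far $t$ misses $y$, it forms $P_1+S_{1,1,3}$ with $[y\ul zw]yyw$. So the rows contain long co-paths.

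\smallskip\noindent\emph{Case 2: $G_f$ is $S_{1,2,3}$-free.}
The graph $S_{1,2,3}$ is its own bipartite complement. So if some letters span a bipartite graph, we may \emph{complement} the arcs between its two classes. This exchanges $\M$ with $\C$ and $+$ with $-$.

Let $x,y,z,w$ be consecutive, where $yz$ and $zw$ are $\M$ and $xy$ is not. By Lemma~\ref{l-copy}, $xy$ is $\Hh$, and $x$ has the same arcs with $w$ as with $y$. So in $[xyzw]$ the vertex $x$ is adjacent to exactly one of $y,w$. Adding $y$ and $[yz]$ on the side that $x$ sees gives an $S_{1,2,3}$. Hence two adjacent links $\M$ force all links to be $\M$. Then a far vertex that sees one letter sees all letters of that parity, including its own letter or a consecutive one, which is impossible. So the rows are paths.

By complementing, two adjacent links $\C$ force all links to be $\C$. The induction of Case~1, with the complemented Lemma~\ref{l-copy} as its odd step, then gives co-paths.

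It remains to exclude consecutive $x,y,z,w,u,v$ where $yz$ is $\M$ or $\C$ and both $xy$ and $zw$ are $\Hh$. Let $yz$ be $\M$.

(a) By Lemma~\ref{l-copy}, arcs between $x$ and $y$, and between $z$ and $w$, are copied to $x$ and $w$. If both $\Hh$ links are $+$, then $[yz]\ul xwy[yz]$ is an $S_{1,2,3}$. If both are $-$, then $[yz]yw\ul x[yz]$ is one. So the signs differ and $x\both w$. By reversal, assume that $x\To y$ and $w\To z$.

(b) If $wu$ is $\C$ and $y\nto u$, then $[yzwu][wu]u$ is an $S_{1,2,3}$ for either sign of $zw$. If $wu$ is $\C$ and $y\to u$, complementing and reversing lead to that situation. If $wu$ is $\M$, then $y\nto u$ by Lemma~\ref{l-copy}; use $w[yz][y\ul zwu]$. So $w\To u$, and $u\nto y$ by Lemma~\ref{l-copy}. Also $y\nto u$, by $y[yz]w\ul u[yz]$.

(c) The letters $x,u$ are anticomplete as there are no triangles, and $y,v$ are anticomplete by Lemma~\ref{l-copy}. If $z\to v$, use $z[yz]wu[u\ul v]$. Otherwise, if $x\nto v$, use $x[yz]\ul wu[uv]$. Otherwise use $u\ul w[yz]x[uv]$ if $u\to v$, and $[\ul xyzwuv]y$ if $u\nto v$.

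Finally let $yz$ be $\C$. Steps (a) and (b) each involve four letters that span a bipartite graph, so their complements hold and give $y\both u$. As there are no triangles, $x,u$ are anticomplete and so are $y,v$. So the six letters span a bipartite graph, and we may complement it.
\end{proof}

\subsection{Triangle-Free Graphs}

The next lemma follows Lozin's treatment of long paths in bipartite graphs~\cite{L}.

\begin{lemma}\label{l-path}
Let $P=p_1\cdots p_n$ be an induced path with $n\ge100$. Let $v$ be another vertex such that $P$ and $v$ induce a $(K_3,P_1+S_{1,2,3})$-free graph. Then $N=\{i:v\sim p_i\}$ is a parity class, a subset of $\{1,n\}$, or $\{j-1,j+1\}\cap[n]$ for some $j$.
\end{lemma}

\begin{proof}
Suppose not. It suffices to find an $S_{1,2,3}$, since some vertex of $P$ is then anticomplete to it.

Let $|N|\ge10$. Up to reversing $P$, some $i\in N$ is followed by two indices outside $N$. Take $j<l-2$ in $N$, both at distance at least five from $i$. Use the centre $v$ and the legs $p_l$, $p_jp_{j+1}$ and $p_ip_{i+1}p_{i+2}$.

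Let $|N|\le9$. Up to reversing $P$, some $i\in N\sm\{1\}$ is followed by five indices outside $N$. Use the centre $p_i$ and the leg $p_{i+1}p_{i+2}p_{i+3}$. If there is $j\in N\sm\{i-2,i\}$, add the legs $p_{i-1}$ and $vp_j$. Otherwise $N=\{i\}$ with $i\ge3$, and we add $v$ and $p_{i-1}p_{i-2}$.
\end{proof}

Call $G$ \emph{critical} if, for some $k\ge6$, it is a minimal graph of rank-width greater than $k$ under taking induced subgraphs. Critical graphs have no twins.

\begin{lemma}\label{l-crit}
Let $G$ be critical and $(K_3,S_{1,2,3})$-free, $(K_3,P_1+S_{1,1,3})$-free or $(\dia,P_1+P_2+P_3)$-free. Then $G$ contains no path or co-path on $300$ vertices.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $P=p_1\cdots p_n$ be a longest induced path or co-path. In the third class $P$ is a co-path. Let $v\notin P$ have a neighbour in $P$. If $P$ is a path, define $N$ as in Lemma~\ref{l-path}.

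If $P$ is a co-path, we first show that $v$ has neighbours in only one parity class, and that they do not lie within three consecutive vertices.
\begin{itemize}
\item In the third class, $v$ has a neighbour among any seven consecutive vertices, since these induce $P_7$. So it has at least five neighbours in one parity class, and by diamond-freeness none in the other.
\item In the other two classes, neighbours of both parities would lie within three consecutive vertices, so it is enough to exclude this. In the second class it is impossible because any nine consecutive vertices contain $S_{1,1,3}$. In the first class, $v$ would be adjacent only to the first vertex of a long segment of $P$, and the bipartite complement would contradict Lemma~\ref{l-path}.
\end{itemize}
Let $N$ be the set of indices of the non-neighbours of $v$ in the parity class that it meets. The conclusion of Lemma~\ref{l-path} holds for $N$. In the first and third classes this follows by bipartite complementation. In the second, $v$ cannot distinguish $p_i$ from $p_{i+2}$ for $1<i<n-2$, by the configuration in Case~1 of Lemma~\ref{l-tf}. So there $N\subseteq\{1,n\}$.

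Since $P$ is longest, $N$ is neither $\{1\}$ nor $\{n\}$. Suppose that $v$ has the same trace on $P$ as some $p_i$. Some vertex $u$ distinguishes $v$ from $p_i$. The sets $N$ for $u$ on $P$ and on $P-p_i+v$ differ only in $i$. Up to reversing $P$, they are $\emptyset$ and $\{2\}$, or $\{2\}$ and $\{2,4\}$. Exchange $v$ and $p_i$ if necessary so that $i$ is in the set for $P$. Then the centre $p_{i+1}$ and the legs $v$, $p_iu$ and $p_{i+2}p_{i+3}p_{i+4}$ give $P_1+S_{1,2,3}$ with a distant vertex of $P$, after bipartite complementation if $P$ is a co-path. This is a contradiction.

So every outside vertex is unmixed on both parity classes or has $N=\{1,n\}$. If none has $N=\{1,n\}$, let $X=V(P)$. Otherwise add one such vertex to $V(P)$ to get $X$, which induces a cycle or its bipartite complement. Apply the above to every set $X-x$. If the cycle is odd, then $X$ has no neighbours, which is impossible in a critical graph. So in all cases $G[X]$ is bipartite, has rank-width at most $4$, and no outside vertex is mixed on either of its classes.

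Let $X'\subset X$ induce $P_4$ and let $G'=G-(X\sm X')$. Then $G'$ has rank-width at most $k$, and $\rho(X')\le2$ in $G'$. In any partition of $X'$ into three parts, some part has two vertices. If it meets both classes, its cut-rank is at least $\rho(X')$, and otherwise its cut-rank is $2$. Apply Lemma~\ref{l-tit} and replace the leaf $X'$ by a decomposition of $G[X]$. The old cuts keep their rank and the new ones have rank at most $6$. So $G$ has rank-width at most $k$, a contradiction.
\end{proof}

If one of the two triangle-free classes had unbounded clique-width, Theorem~\ref{t-tool} would apply to the induced subgraphs of its critical graphs. This contradicts Lemmas~\ref{l-tf} and~\ref{l-crit}.

\subsection{Diamond-Free Graphs}

In this subsection $H$ is $P_6$, $P_1+P_5$ or $P_1+P_2+P_3$. Each of these is contained in $S_{1,2,3}$ and in $P_1+P_6$.

\begin{lemma}\label{l-dk}
If a $(\dia,H)$-free graph $G$ contains a large enough piece of a scheme around a clique letter, then $H\ne P_6$ and $G$ is the union of three cliques.
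\end{lemma}

\begin{proof}
Let $y$ be a clique letter, followed by $z$ and $w$. A vertex with two neighbours in a clique is complete to it. So $yz$ is $\M$, and $y,w$ are anticomplete.

Suppose that $z$ is stable. If $zw$ is $\M$ and $w$ is stable, there is a $P_6$ with letters $wzyyzw$. Otherwise $Z\cup W$ contains a $P_4$ starting in $Z$, and two vertices of $Y$ extend it to $P_6$. If $zw$ is not $\C$, take a vertex $w$ adjacent to $z_0$ but not to $z_1,z_2$. Then $wz_0y_0y_1z_1$ with $z_2$ is $P_1+P_5$, and $wz_0$, $z_1y_1y_3$, $z_2$ form $P_1+P_2+P_3$. If $zw$ is $\C$, then $Z\cup W$ contains $P_5$ and $P_1+P_3$, and we add a vertex or an edge of $Y$.

So $z$, and likewise $w$, is a clique letter, and $y_1y_2z_2z_3w_3w_4$ is a $P_6$. A vertex outside the three maximal cliques containing $Y$, $Z$ and $W$ would be anticomplete to such a $P_6$.
\end{proof}

A \emph{flat triple} consists of consecutive letters $x,y,z$ with both links $\M$ and $x\both z$. In the \emph{triangle chain}, the links repeat the sequence $-,-,+$. Its letters have colours in $\mathbb Z_3$, and $s\to t$ exactly when the colour of $t$ is one more than that of $s$.

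\begin{lemma}\label{l-dt}
Let $f$ have no clique letter, and let $G_f$ be $(\dia,H)$-free and contain a triangle. Then either $H=P_6$ and every triangle comes from a flat triple, or $H=P_1+P_2+P_3$ and $f$ is the triangle chain. If $x,y,z$ is a flat triple, then $z+1$ is anticomplete to $x$ and $y$.
\end{lemma}

\begin{proof}
Let $[xyz]$ be a triangle with both links $\M$. If $x\To z$, then $x[yz][xy]zy$ is $P_1+P_6$. So the triple is flat. Let $w=z+1$. By thinness, $w$ is anticomplete to $x$. It is also anticomplete to $y$, since otherwise $[xyzw]$ is a diamond by (R4). Now $[xy]z[xy]y$ is $P_1+P_5$ and $[yz][yzw]y$ is $P_1+P_2+P_3$. So $H=P_6$.

By (R4) it remains to consider a cyclic triple $p\To z\To q\To p$. Let $w=z\pm1$. If $zw$ is $\M$ or $\C$, then $w$ is anticomplete to $p$ and $q$ by thinness and (R3). Then $zqz[zw]p\ul q$ or $\ul zpq[zw]pw$, respectively, is an $S_{1,2,3}$. So $zw$ is $\Hh$. By (R1) and induction, all links are $\Hh$ and the letters have colours as in the triangle chain.

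Three consecutive links $-$ give a diamond, and two consecutive links $+$ contradict (R4). So some $y,z,w,v$ have links $-,+,-$. Let $x$ have the third colour. Then $zxy[zwv]$ is $P_6$ and $[yzwv]yz$ is $P_1+P_5$. So $H=P_1+P_2+P_3$. Links $+,-,+,-$ would give this graph as $[ababa]a$. Hence $f$ is the triangle chain.
\end{proof}

Theorem~\ref{t-tool} and Lemmas~\ref{l-tf}, \ref{l-dk} and~\ref{l-dt} show that $(\dia,P_1+P_5)$-free graphs have bounded clique-width. Here we use that long co-paths contain $P_7$, and that diamond-free unions of three cliques have bounded clique-width. For $P_1+P_2+P_3$, apply Theorem~\ref{t-tool} to the induced subgraphs of critical graphs of large rank-width. With Lemma~\ref{l-crit}, only the triangle chain remains. It is not plain, so the next lemma finishes this case.

\begin{lemma}\label{l-chain}
The triangle chain is splittable in the class of $(\dia,P_1+P_2+P_3)$-free graphs.
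\end{lemma}

\begin{proof}
Number the letters so that $3i,3i+1,3i+2$ form a triangle and letter $3i+j$ has colour $-(i+j)$. In one row, give letter $3i+j$ the \emph{place} $n=i+j$ and call its vertex $n^j$. Vertices in places $n\le n'$ are adjacent exactly when $n'-n\equiv2\pmod3$. We call this rule the \emph{default}. Its only exceptions are the paths $n^0(n+1)^1(n+2)^2$.

Let $\omega$ have places $0,\dots,3k$, with $k$ large. Two long \emph{stretches} of places, far from each other and from the ends, are taken from rows as above. Every other place $n$ consists of two unbracketed letters of colour $-n$. Let $\Lambda$ be $\omega$ without the vertices $n^1$. Then $\Lambda$ has two vertices in each place and obeys the default. Put place $n$ at \emph{position} $nk$ on the circle $\mathbb Z_{3k+1}$. Two places are adjacent exactly when their positions are at distance more than $k$. Let $G$ in our class contain $\omega$.

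\claim{The vertices of $G$ anticomplete to an edge of $\Lambda$ induce a complete bipartite graph.}
They induce a $(\dia,P_1+P_3)$-free graph. In $\Lambda$ they form two non-empty intervals of the circle that are complete to each other, so they contain $K_{2,3}$. Extend it to a maximal complete bipartite subgraph. Another vertex with two neighbours in one class has none in the other and has a non-neighbour in the first, giving $P_1+P_3$. A vertex with at most one neighbour in each class also gives $P_1+P_3$.\qedc

\claim{For every vertex $v$, the places complete to $v$ form an interval $A(v)$ of $k$ or $k+1$ positions. All neighbours of $v$ in $\Lambda$ lie in or next to $A(v)$.}
Call these positions \emph{full}. By diamond-freeness, $v$ has no neighbour in a place adjacent to a full one. By Claim~1, if $p$ and $p+k+1$ are not full, then $p+2k+1$ is full or all of $p+1,\dots,p+k$ are. So full positions exist. They lie in an interval, say $[0,\ell]$, with $\ell\le k$ and both ends full, and $v$ has no neighbour in $[k+1,2k+\ell]$. Taking $p=j+k$ shows that $j$ is full for $0<j<\ell$. If $\ell\le k-2$, it also shows that $\ell+1$ is full, which is false.\qedc

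Put $v$ in $W_n$ if the first $k$ positions of $A(v)$ form the neighbourhood of place $n$. If $A(u)$ meets $A(v)$, then $u\not\sim v$ by diamond-freeness. If both gaps between $A(u)$ and $A(v)$ have at least two positions, then each gap has a vertex non-adjacent to $u$ and $v$. Claim~1, applied to these two vertices, gives $u\sim v$. Hence $W_n$ and $W_{n'}$ obey the default unless $n-n'\equiv\pm1,\pm2,\pm5\pmod{3k+1}$.

Now let $n$ be well inside a stretch. The set $W_{n-1}$ is complete to $(n+1)^2$. So by diamond-freeness the only neighbour of $n^1$ in $W_{n-1}$ is $(n-1)^0$. Likewise its only neighbour in $W_{n+1}$ is $(n+1)^2$.

The set $W_n\cup W_{n+1}$ is anticomplete to place $n+7$, so it is $(P_2+P_3)$-free. It contains the anticomplete edges $n^0(n+1)^1$ and $n^1(n+1)^2$, in which $n^1$ and $(n+1)^1$ have degree one. So the first edge is a component, and the edges between $W_n$ and $W_{n+1}$ form a matching. In particular $|A(v)|=k$ for $v\in W_n$, which gives the default at distance five.

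Suppose that $u\in W_{n-1}$ and $v\in W_{n+1}$ are non-adjacent. Then neither is adjacent to $n^1$. The intervals $A(u)$ and $A(v)$ are separated by a single position. Near it, take a place in $A(u)$ and a vertex in $A(v)$. With $u$, $v$ and $n^1$ they form $P_1+P_2+P_3$. So the default also holds at distance two.

Thus the only exceptions here are the matchings between consecutive sets. Three matching edges in a row would form a diamond, so the exceptions form components with at most three vertices.

Take places $n_1,n_2$ in the middles of the two stretches. Let $Z$ be $W_{n_1}\cup\dots\cup W_{n_2}$, together with the components near $n_1$ and $n_2$ that meet this set. All pairs across the cut obey the default, so $\rho(Z)$ is bounded. Finally, $Z$ contains the twins of a place between the stretches, and no twin of a place of the same colour well before them.
\end{proof}

\subsection{Gem-Free Graphs}

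Let $K$ be a clique in a gem-free graph. Let $u,v\notin K$ have traces $T(u),T(v)$ on $K$ that intersect. Taking a common neighbour in $K$ as the apex of a gem shows the following.
\begin{enumerate}[(G1)]
\item If the traces are incomparable, then $u\sim v$ and $T(u)\cup T(v)=K$.
\item If $T(u)\subsetneq T(v)\ne K$, then $u\not\sim v$.
\end{enumerate}

\begin{lemma}\label{l-gs}
If $G_f$ is $(\gem,P_2+P_3)$-free, then $f$ has a clique letter.
\end{lemma}

\begin{proof}
Suppose not. We use three facts. First, no far vertex sees two twisted letters or both letters of a link $\C$, as these span a $P_4$. Second, there is no cyclic triple $a\To b\To c\To a$, since $acbaa$ would be $P_2+P_3$. Third, if $x,y,z$ are consecutive and $x,z$ are anticomplete, then the links are $\Hh$ with opposite signs. Otherwise two vertices of $Y$ have two and one private neighbours, giving $P_2+P_3$.

Let $v,x,y,z,w$ be consecutive, and let $xy$ be $\M$. A vertex mixed on one edge $x_ny_n$ has a neighbour in every other. By (S3) this gives $x\to z$. If $z\nto x$, it also gives $z\to y$. Then $z_3$ has a non-neighbour $y$ in row $2$ or $3$, and $x_1z_3$ with $z_{-1}yz_0$ is $P_2+P_3$. So $x\both z$, and by reversal $v\both y$.

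If $v\to z$, take adjacent vertices $v,x$, a later vertex $y$, and later vertices $z\sim y$ and $z'\not\sim y$. Then $v$ is complete to the path $yzxz'$, giving a gem. So $v\nto z$. If $vx$ is not $\C$, then a vertex $v$ has two non-neighbours $x,x'$. Take later non-adjacent vertices $y,z$. Then $vy$ and $xzx'$ form $P_2+P_3$. So $vx$ is $\C$, and by reversal so is $yz$.

By the third fact there is an arc between $y$ and $w$. So $zw$ is $\M$ by the first fact, and hence $y\both w$. If $x\to w$, then $x_1$ and $z_2y_1w_1z_1$ form a gem. Otherwise $z_3$ and $y_2w_3y_1x_1$ do. So no link is $\M$.

By the first fact, an arc between letters at distance two would now give a cyclic triple. So the links are alternately $+$ and $-$. Take consecutive $a,b,a',b',a''$ with $a\To b$. If $a\nto b'$, then $aaba'b'$ is $P_2+P_3$. If $a\to b'$, then $a\nto a''$ by the first fact. By (S2), we can make each of $a,a',a''$ adjacent to exactly one of $b,b'$, and not all to the same one. This is again $P_2+P_3$.
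\end{proof}

\begin{lemma}\label{l-gk}
If $G_f$ is $(\gem,P_2+P_3)$-free, then there are a clique letter $y$ and stable letters $z,w$ with $w\To y\To z$ and $w\To z$, where $y,w$ are not consecutive.
\end{lemma}

\begin{proof}
Suppose not. Two twisted clique letters give a gem, and so does a link $\C$ between a clique letter and a stable letter. Let $y,z,w,u,t$ be consecutive, with $y$ a clique letter.

\claim{$w$ is a clique letter and $y\both w$.}
It suffices to show that $y\both w$. Indeed, if $w$ is then stable, take a vertex $z$ adjacent to $y,w$ but not to $y',w'$. Then $y$ and $zwy'w'$ form a gem.

Let $yz$ be $\M$ or $\Hh$. Suppose that a far $y$ misses both $z$ and $w$. Then $Z\cup W$ is $P_3$-free, so it induces a matching. One of its edges and a path $zyy'$ form $P_2+P_3$. So a far $y$ that misses $z$ sees $w$. This proves the claim unless $z,w$ are stable, and $w\To y\To z$ or $z\To y\To w$.

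In the first case $w\to z$ by (G1), and $z\nto w$ since $zyyww$ is not $P_2+P_3$. This is the conclusion of the lemma. In the second case $z\to w$ by (G1), and then $y[yzw]y$ violates (G1).

Now let $yz$ be $\C$, so that $z$ is a clique letter. Suppose that $z\to w$. If $y\nto w$, then $z_{-2}$ and $w_0z_{-1}z_0y_{-1}$ form a gem. If $y\to w$ and $w\nto y$, then $z_{-1}$ and $z_0y_1y_0w_0$ do. So $y\both w$.

Suppose that $z\nto w$. If $y\to w$, then $y_{-3}$ and $w_0y_{-2}z_{-1}z_{-2}$ form a gem. So $y\nto w$. The link $zw$ is $\M$ or $\Hh$, so by the case already treated $Z\cup U$ is a clique. Applying (G1) to $y_0,y_1$ gives $y\both u$. Then the non-adjacent vertices $y_0,w_0$ violate (G1).\qedc

So $t$ is also a clique letter and $w\both t$. Take a vertex $z$ adjacent to $y,w$ but not to $y'$. If $y,t$ are anticomplete, then the path $zyy'$ forces $z$ to be adjacent to vertices $t$. So $w$ and $y'yzt$ form a gem. Hence $Y\cup W\cup T$ is a clique.

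Consider the word $yyzwutt$, with $z$ bracketed to the second $y$ and $u$ bracketed to the first $t$. The two $y$'s differ on $z$ and agree on $u$. The two $t$'s agree on $z$ and differ on $u$. So three of the four possible adjacencies to $(z,u)$ occur in the clique, and by (S2) we can let $w$ have the fourth. This contradicts (G1).
\end{proof}

Such a scheme is not plain. So the next lemma completes the proof of Theorem~\ref{t-five}.

\begin{lemma}
Every scheme as in Lemma~\ref{l-gk} is splittable in the class of $(\gem,P_2+P_3)$-free graphs.
\end{lemma}

\begin{proof}
Let $G$ in this class contain $\omega=(yywz)^{100}yy$, and let $K$ be a maximal clique containing the $y$'s. By (G1), the traces $T_j$ of the $j$th vertices $z_j$ on $K$ are increasing. Put $T_0=\emptyset$ and call $L_j=T_j\sm T_{j-1}$ a \emph{level}.

\claim{No edge outside $K$ is anticomplete to four consecutive levels $L_a,\dots,L_{a+3}$.}
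For $a\le j\le a+2$, the vertex $z_j$ forms a $P_3$ with a vertex of $L_j$ and one of $L_{j+1}$. So it is adjacent to an end of the edge. Two of these three vertices are adjacent to the same end, and this $P_3$ is anticomplete to an edge in $L_{a+3}$.\qedc

Let $P$ consist of the vertices $v\notin K$ with $T_1\subseteq T(v)\subseteq T_{96}$, and call $T(v)$ the \emph{split} of $v$. Let $S$ consist of those with $T_4\subseteq K\sm T(v)\subseteq T_{100}$, and call $K\sm T(v)$ their split. By Claim~1, $P$ and $S$ are independent. By (G1), the splits form a chain, and $p\in P$ is adjacent to each $s\in S$ with a smaller split. Claim~1 and (G1) also give the following.
\begin{itemize}
\item[$(*)$] If $T_{40}\subseteq N\subseteq T_{70}$, and $u,v\notin K$ are adjacent with $T(u)\subseteq N$ and $T(v)\cap N=\emptyset$, then $u\in P$ and $v\in S$.
\end{itemize}

\claim{If $p\in P$ is adjacent to $s\in S$ and $s$ has the larger split, then at most two splits lie strictly between theirs.}
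Let $p'\in P$ have such a split. It is mixed on the set of common non-neighbours of $p,s$ in $K$, so $p'\sim s$. The path $psp'$ is anticomplete to at most one vertex of $K$. So the split of $p'$ is one vertex smaller than that of $s$. The argument for $S$ is symmetric.\qedc

Let $P_L$ consist of the vertices of $P$ with at most as many neighbours in $S$ as $z_{50}$. Let $S_L=N(P_L)\cap S$. In a $(P_2+P_3)$-free bipartite graph, vertices of one class with different degrees have nested neighbourhoods. So $P\sm P_L$ is complete to $S_L$, while $P_L$ is anticomplete to $S\sm S_L$.

Let $N$ be the largest split in $P_L$. Claim~1 and the $w$'s of $\omega$ show that $T_{50}\subseteq N\subseteq T_{60}$. Call a vertex of $P\cup S$ \emph{close} if its split is at most three steps from $N$ in the chain. By Claim~2, any other vertex of $P\cup S$ lies in $P_L\cup S_L$ exactly when its split is contained in $N$.

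Close vertices have at most $14$ traces. By (G1), (G2) and $(*)$, close vertices with equal traces have the same neighbours outside $P\cup S$. So they contribute a bounded amount to the rank of any cut that divides $P\cup S$ into $P_L\cup S_L$ and the rest.

Let $v\notin K$ be non-close with $T(v)\ne\emptyset$. By (G1), either $T(v)$ or $K\sm T(v)$ lies in one of $N$ and $K\sm N$. We call $v$ \emph{left} or \emph{right} according to that side, and \emph{large} if the set lying there is $K\sm T(v)$. By (G1), (G2), $(*)$ and the choice of $S_L$, a left and a right vertex are adjacent exactly when both are large.

Let $x\notin K$ have an empty trace. By Claim~1, its neighbours are large and lie outside $P\cup S$. If it had a left neighbour $u$ and a right neighbour $v$, then $u$ and $xvkk'$ would form a gem, for $k\in T(u)\cap T(v)$ and $k'\in T(u)\sm T(v)$. So we can put $x$ on the side of its neighbours.

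Hence the set consisting of $N$, $P_L$, $S_L$ and all left vertices has bounded cut-rank. It contains every vertex with the trace of $z_{10}$ on $\omega$, and none with the trace of $z_{90}$.
\end{proof}

\section{The Proof of Theorem~\ref{t-atoms}}\label{s-atoms}

\subsection{Paraglider-Free Atoms}

Here we do not need schemes. As in~\cite{DMNPR,ML}, we partition the vertices by their traces on a hole.

\begin{lemma}[\cite{BGM}]\label{l-bgm}
A paraglider-free atom with no hole is complete multipartite, or is the join of a possibly empty clique with a chordal bipartite graph or with two cliques joined by a perfect matching.
\end{lemma}

\begin{lemma}
For $H\in\{P_5,P_2+P_3\}$, the $(\pg,H)$-free atoms have bounded clique-width.
\end{lemma}

\begin{proof}
Let $G$ be such an atom. The $P_6$-free graphs in Lemma~\ref{l-bgm} have bounded clique-width, so let $C=v_1\cdots v_\ell$ be a shortest hole. Then $\ell\le6$. Let $Z$ and $U$ be the sets of vertices anticomplete and complete to $C$. A vertex outside $C$ has a \emph{gap} at $i$ if it is adjacent to $v_{i-1}$ and $v_{i+1}$ but not to $v_i$. It is \emph{rare} if it has a gap and its trace on $C$ contains $P_1+P_2$.

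Common neighbourhoods of non-adjacent vertices are complete multipartite. This gives the following.
\begin{enumerate}[(a)]
\item $U$ is a clique and is complete to every vertex with a gap.
\item Two vertices with a gap at the same $i$ are non-adjacent. So no two rare vertices have the same trace.
\item If $z\in Z$ has non-adjacent neighbours $s,s'$ that are complete to $U$, then $z$ has at most one non-neighbour in $U$. It has none if $s,s'$ have a common neighbour on $C$.
\end{enumerate}

\noindent\emph{Case 1: $\ell=6$.}
Then $H=P_2+P_3$, and $Z$ is independent. If $x$ is adjacent to $v_1$ and misses $v_4,v_5,v_6$, then the edge $v_4v_5$ forces $x\sim v_2$, and $xv_2$ with $v_4v_5v_6$ is $H$. Since there is no $C_5$, it follows that every vertex outside $C\cup Z\cup U$ is rare or has trace $\{v_1,v_3,v_5\}$ or $\{v_2,v_4,v_6\}$. Call the last two sets of vertices $O$ and $E$. They are independent by (b).

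A vertex of $Z$ cannot have non-adjacent neighbours in $O$ and $E$, as this gives a $C_5$. So by (c), $U$ is complete to $Z$.

Suppose that $z\in Z$, $o\in O$ and $e\in E$ form a triangle. A second neighbour of $z$ in $O\cup E$ gives a paraglider. So $z$ has a rare neighbour $s$, say with a gap at $6$ and $s\sim v_2$. Then $s\not\sim o$ by (b), and $s\not\sim e$, as otherwise $s,v_1,v_2,v_6,e$ form a paraglider. But then $sv_5oev_2$ is a $C_5$. So $G[Z\cup O\cup E]$ is $(K_3,P_6)$-free, and we are done.

\smallskip
Now let $\ell=5$. Let $T_i$ be the set of vertices whose trace on $C-v_i$ is $\{v_{i-1},v_{i+1}\}$, and let $T=\bigcup T_i$. Each $T_i\cup U$ is complete multipartite. The edges between $T_i$ and $T_{i+2}$ form a matching: replace $v_i$ by any vertex of $T_i$ and argue as in (b). A vertex outside $Z\cup U\cup T$ is rare, or its trace is a vertex or an edge.

\smallskip\noindent\emph{Case 2: $\ell=5$ and $H=P_5$.}
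Then no trace is a vertex or an edge, $T_i$ is complete to $T_{i+1}$, and $Z$ is anticomplete to $T$. A rare vertex is not mixed on any component $D$ of $G[Z]$. By (a), two non-adjacent vertices of $N(D)$ are both rare, so they have a common neighbour on $C$. Hence $D$ is a single vertex and is complete to $U$. It remains to bound the clique-width of $G[T\cup U]$.

Let $x\in T_1$ be adjacent to $y\in T_3$, and let $x$ have a non-neighbour $x'\in T_1$. Then $y\not\sim v_3$, as otherwise $x'v_5xyv_3$ is a $P_5$. By symmetry $x\not\sim v_1$. Two such edges form a $P_5$ with $v_5$. So after deleting at most five vertices, each part of each $T_i$ consists of twins. Keep one vertex of each part, so that each $T_i$ is a clique.

Up to symmetry, an independent triple now consists of $u\in U$, $t\in T_1$ and $t'\in T_3$. By (a), $t'\sim v_3$, so $tv_5uv_3t'$ is a $P_5$. Hence the remaining graph is $(3P_1,\pg)$-free.

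\smallskip\noindent\emph{Case 3: $\ell=5$ and $H=P_2+P_3$.}
The pair of forbidden graphs and $C$ are both self-complementary. So only boundedly many traces are vertices or edges, the non-edges between $T_i$ and $T_{i+1}$ form a matching, and $Z$ is independent.

The non-neighbours of an edge of $C$ induce a $P_3$-free graph. So each $T_i$ is a clique or independent, the edges between $Z$ and $T_i$ form a matching, and every neighbour of $Z$ outside $U$ has a gap. By (a) and (c), each vertex of $Z$ has at most one non-neighbour in $U$.

Call $T_i$ \emph{large} if $|T_i|\ge4$, and delete all vertices outside $Z$, $U$ and the large sets. If $T_1$ is a large clique and $T_3$ is large and independent, then an edge of $T_1$ and a path $v_3v_4y$ with $y\in T_3$ form $H$. By this and its complement, the large sets are all cliques or all independent.

Suppose that they are independent. If $T_i,T_{i+1},T_{i+2}$ are large, then $T_i$ is anticomplete to $T_{i+2}$. Otherwise an edge between them, two of its common neighbours in $T_{i+1}$, and $v_i$ form a paraglider. So a triangle in $T$ uses sets $T_i,T_{i+1},T_{i+3}$, these are the only large sets, and two of its edges are matching edges. Hence $G[T]$ is diamond-free and has bounded clique-width.

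Let $z\in Z$ be adjacent to $s\in T_1$. The edge $zs$ shows that $T_3$ and $T_4$ are not large. Also $z$ is adjacent to any non-neighbour $t$ of $s$ in $T_2$, as otherwise $tv_3$ and $zsv_5$ form $H$. The same holds in $T_5$. Now complement $U$, the pairs $(T_i,T_{i+1})$ and the pair $(U,T\cup Z)$. Each $z$ and its neighbours in $T$ then form a set of at most six vertices whose only possible outside neighbour is one vertex of $U$. So the components meeting $Z\cup U$ have bounded treewidth, and the other components lie in $T$. The clique-width is therefore bounded.

Suppose that the large sets are cliques. Then $Z$ is anticomplete to them, so after complementing $(U,Z)$ each vertex of $Z$ has degree at most one. The complement of $G[T\cup U]$ is covered by the independent case, with $U$ in the role of $Z$ and the empty set in the role of $U$.
\end{proof}

In the next three subsections we apply Theorem~\ref{t-tool} to the class of induced subgraphs of the atoms in question. So it suffices to derive a contradiction from an atom $G$ that contains a large piece of a scheme.

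\subsection{$(\dia,P_6)$-Free Atoms}

By Lemmas~\ref{l-tf}, \ref{l-dk} and~\ref{l-dt}, the scheme is thin, has a flat triple $x,y,z$, and has no other kind of triangle. Let $t,v,x,y,z,w$ be consecutive. Then $w$ is anticomplete to $x,y$, and $v$ is anticomplete to $y,z$. No far vertex $c$ sees $y$, as otherwise $y_1cy_2z_2x_3z_3$ is a $P_6$.

The neighbourhood of $y_0$ is $P_3$-free and is not a clique. So $y_0$ has a neighbour $s$ non-adjacent to $x_0$ and $z_0$. We say that $s$ \emph{serves} $z$ if it is complete to $Z-z_0$.

\setcounter{cl}{0}
\claim{The vertex $s$ serves $x$ or $z$.}
By diamond-freeness and symmetry, assume that $s$ has at most one neighbour in $X$. Suppose that $s\not\sim z_1$. For $n\ne0,1$ with $s\not\sim x_n$, the path $sy_0x_0z_1x_ny_n$ forces $s\sim y_n$. Two such rows $n,m$ give the induced path $y_nsy_mx_mz_1x_0$.\qedc

\claim{If $s$ serves $z$, then $zw$ is $\M$, $s\sim w_0$, $s$ is anticomplete to $V$, and $t,v,x$ is a flat triple.}
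By diamond-freeness, $s$ is anticomplete to $X$ and to $Y-y_0$. A vertex $v$ with a non-neighbour $x_n$, $n\ne0$, is non-adjacent to $s$, by $vsy_0z_0x_ny_n$. If $vx$ is not $\M$, some such $v$ is adjacent to $x_0$ and $x_2$, and $sy_0x_0vx_2y_2$ is a $P_6$. So $vx$ is $\M$.

A vertex $w$ adjacent to $z_0$ but not to $z_n$ is adjacent to $s$, by $wz_0y_0sz_ny_n$. If $zw$ is not $\M$, we can choose such a $w$ with two more neighbours in $Z$, which gives a diamond. So $zw$ is $\M$ and $s\sim w_0$.

By Lemma~\ref{l-copy}, no far vertex sees $v$ or $w$. Suppose that $t,x$ are anticomplete. Then $t\both z$ by Lemma~\ref{l-copy}, so $t_0\not\sim s$, and $t_0v_0x_0y_0sw_0$ is a $P_6$. So $t,v,x$ is flat by (R4).\qedc

\claim{If $s$ serves $z$, then no neighbour $s'$ of $v_0$ that is non-adjacent to $t_0,x_0$ serves $t$.}
Suppose that $s'$ does. By the reversal of Claim~2, $s'$ is anticomplete to $X\cup Y$. The paths $sy_0x_0t_nx_2y_2$ show that $s\sim t_n$ for $n\ne0$. So $s\not\sim s'$ by diamond-freeness. Now $y_1x_1t_0v_0s'w_0$ is a $P_6$ if $s'\sim w_0$, and $s'v_0x_0y_0sw_0$ is one otherwise.\qedc

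By reversal, assume that $s$ serves $z$. By Claims~1--3, some vertex serves $x$ in the flat triple $t,v,x$. Applying the claims to this triple, some $s''$ serves $t$ in the flat triple $t-2,t-1,t$. By Claim~2, $s''\sim v_0$. Also $s''$ is anticomplete to $X$, since it is complete to $T-t_0$. This contradicts Claim~3.

\subsection{$(W_4,P_5)$-Free Atoms}

By~\cite{GHP}, we may restrict to atoms that contain a $C_4$.

\begin{lemma}\label{l-apex}
For every $t$, each large enough independent set $I$ in a $(W_4,P_5)$-free atom containing a $C_4$ has $t$ vertices with two non-adjacent common neighbours.
\end{lemma}

\begin{proof}
Suppose not. We may assume that all of $I$ has the same trace $Q$ on a fixed $C_4$. Then $Q$ is a clique. Let $F_0$ be the rest of the cycle, and let $B$ be the set of vertices outside the cycle that are complete to $F_0$. Each vertex of $B$ has a non-neighbour in $Q$.

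Let $q\in Q$. A non-neighbour of $q$ has fewer than $t$ neighbours in $I$. So if many vertices of $I$ have a neighbour outside $N[q]$, then three of them, $i_1,i_2,i_3$, have private such neighbours $b_1,b_2,b_3$. Then $b_1i_1qi_2b_2$ or $i_3qi_1b_1b_2$ is a $P_5$. Hence we may assume that $I$ is anticomplete to the connected set $F=F_0\cup B$.

Let $X$ be the component of $G-N[F]$ containing $i\in I$. A vertex mixed on $X$ would be complete to $F$ and so lie in $B$, which is impossible. So $i$ has two non-adjacent neighbours $s,s'$, each with a neighbour in $F$. Take a uniform sequence $(i_n,s_n,s'_n)$ as in our convention. Say that $s$ \emph{looks forward} or \emph{backward} if $s_n\sim i_m$ for $m>n$ or for $m<n$, respectively.

The $s_n$ are all equal or pairwise adjacent. If $s$ looks in some direction, this holds by our assumption. Otherwise, a shortest path from $s_1$ to $s_2$ through $F$ would extend by $i_1,i_2$ to a path containing $P_5$. The same holds for the $s'_n$. If $s_n\sim s'_m$ for all $n\ne m$, we find $W_4$. So, up to reversing the order, $s_n\not\sim s'_m$ for $n\le m$.

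If $s$ looks forward, then by our assumption $s'$ looks in neither direction, and $i_2s_1i_3s'_3s'_4$ is a $P_5$. The case where $s'$ looks backward is symmetric. Otherwise $s_1s_2i_2s'_2s'_3$ is a $P_5$.
\end{proof}

Two stable letters joined by an arc span a $C_4$, so no far vertex sees both. Two clique letters with link $\C$ span a $W_4$.

\setcounter{cl}{0}
\claim{The scheme has no stable letter.}
Let $y,z,w,u,t$ be consecutive, with $z$ stable. By Lemma~\ref{l-apex}, there are non-adjacent vertices $p,q$ complete to $Z$. If both are complete to $W$, then $Z\cup W$ is $P_3$-free, so $w$ is stable and $zw$ is $\M$.

Otherwise, say, $p$ is anticomplete to $W$. If $w$ is a clique letter and $zw$ is not $\C$, there is a $P_5$ of the form $zpzww$. If $w$ is stable, then a link $\M$ gives a $P_5$ of the form $wzpzw$, and a link $\C$ contains $P_5$. So each link at a stable letter is $\M$ or $\Hh$ to a stable letter, or $\C$ to a clique letter. We go through the pairs $(yz,zw)$, up to reversal.

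\emph{$(\M,\M)$.} Then $p,q$ are complete to $Y\cup Z\cup W$, which contains $P_3$.

\emph{$(\Hh,\C)$.} As $w$ sees $z$, it is anticomplete to $y$. A vertex $y$ adjacent to $z_1$ but not to $z_2$ gives the induced path $yz_1w_2w_1z_2$.

\emph{$(\Hh,\M)$.} Each vertex of $Y$ is mixed on at most one edge $z_nw_n$, and by (S3) this is the edge in its own row. Take a row $n$ with $y_0\sim z_n$ and a vertex $y'$ between rows $0$ and $n$. Then $z_0,w_0,y_0,z_n,y'$ induce $P_5$.

\emph{$(\Hh,\Hh)$.} By the last two cases, all letters are stable and all links are $\Hh$. A triangle with an unbracketed letter would give $W_4$, so the scheme is thin. By Lemma~\ref{l-tf} and (R4) it has a cyclic triple $a\To b\To c\To a$. Then $bcbac$ is a $P_5$.

So we may assume that $zw$ is $\C$ and that $p$ is anticomplete to $W$. Suppose that $u$ is a clique letter. Then $W\cup U$ contains $P_3$, so $z$ is anticomplete to $u$, and there is a $P_5$ of the form $z_0w_1w_0uu'$. Hence $u$ is stable, $wu$ is $\C$, and $z,u$ are anticomplete. The path $pz_1w_2w_1u_2$ shows that $p$ is complete to $U$.

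\emph{$(\C,\C)$.} The common neighbours of two vertices of $Z$ are $P_3$-free, so $y,w$ are not twisted. If they are anticomplete, then $y_0y_1z_0w_1w_0$ is a $P_5$. So $y\both w$, and $p$ is anticomplete to $Y$. Then $z_0pu_0y_0w_0$ is a $P_5$ if $y\to u$, and $u_2pz_0y_1y_0$ is one otherwise.

\emph{$(\M,\C)$.} By the other cases, $ut$ is also $\M$. A vertex of $W$ is mixed on at most one edge $y_nz_n$, so $w\both y$. Likewise $w\both t$. So there are no arcs among $y,z,u,t$, and $z_0y_0w_0t_0u_0$ is a $P_5$.\qedc

So all letters are clique letters, and all links are $\M$ or $\Hh$. Let $x,y,z,w,v$ be consecutive. As $y_0$ is mixed on $\{x_{-1},x_0\}$ and on $\{z_0,z_1\}$, we have $x\to z$. This holds for all letters at distance two.

Suppose that $yz$ is $\M$. Then $Y\cup Z$ contains $C_4$, so no far vertex sees both letters. Hence $x\nto y$. If $y\to x$, then $z\nto x$, and $y_1y_{-1}x_0z_2z_{-2}$ is a $P_5$. So all links are $\M$. The path $y_1y_0x_0z_2z_{-1}$ shows that $z\to x$. So letters at distance two have both arcs, and letters at distance three are anticomplete. Now $[xyzwv]$ is $W_4$ if $x\to v$, and $x_{-1}x_0y_0w_0v_0$ is a $P_5$ otherwise.

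So all links are $\Hh$. If $xy$ and $yz$ are both $+$, then $xyxzy$ is $W_4$. If both are $-$, then $y[xyz]y$ is $W_4$. So we may assume that $x,y,z,w$ have links $+,-,+$. Then $x[xyzw]$ is $W_4$ if $x\to w$, and $xzyzw$ is $W_4$ otherwise. This is the final contradiction.

\subsection{$(C_4,P_2+P_4)$-Free Atoms}

Here every edge has an end in or adjacent to every induced $P_4$. Also, a vertex with two neighbours in an independent set is adjacent to all their other common neighbours.

\begin{lemma}\label{l-p4}
For every $t$, each large enough independent set $I$ in a $(C_4,P_2+P_4)$-free atom has $t$ vertices anticomplete to a common induced $P_4$.
\end{lemma}

\begin{proof}
Suppose not, and let ``almost all'' mean all but a number bounded in terms of $t$. Every induced $P_4$ dominates almost all of $I$. So every hole is a $C_5$, and almost all vertices of $I$ have an edge as their trace on it.

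For a connected set $F$ let $I_F=I\sm N[F]$. Start with one vertex of $I$, and repeat the following. Enlarge $F$ as far as possible without changing $I_F$, so that every vertex of $N(F)$ has a neighbour in $I_F$. Two non-adjacent vertices of $N(F)$ have at most one common neighbour in $I$, so one of them misses about half of $I_F$ or more. Add it and its neighbours in $I_F$ to $F$. We reach an enlarged set $F$ for which both $I\cap F$ and $I_F$ are large.

Take non-adjacent $l,r$ in the neighbourhood of a component of $G-N[F]$, where $r$ misses many vertices of $I_F$. If $r$ were mixed on $F$, then $r$, a neighbour in $I_F$ and an edge of $F$ would form a $P_4$ missing these vertices. So $r$ is complete to $F$. Thus there is a hole through $l$, a vertex $b\in F$, $r$ and the component. Almost all of $I\cap F$ has trace $\{b,r\}$ on it, and almost all of $I_F\sm N(r)$ has a trace disjoint from this edge.

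So there are a hole $zsaa's'$ and large sets $J,J'\subseteq I$ with traces $\{s,a\}$ and $\{s',a'\}$. Keep $s,s',a',J,J'$ fixed, and consider all holes $zsaa's'$. In each of them, $C_4$-freeness shows that $z$ has at most one neighbour in $J$, and that $z$ and $a$ have at most one in $J'$. In fact they have none in $J'$, since such a neighbour would extend the path $zsa$ to a $P_4$ missing almost all of $J'$. Fix $j\in J'$, and choose the hole so that the component $X$ of $G-N[\{z,s,a\}]$ containing $j$ is minimal.

Call a vertex \emph{heavy} if it is adjacent to almost all of $J'$. Heavy vertices are pairwise adjacent, and $s',a'$ are heavy. A non-neighbour of $s$ has at most one neighbour in $J$, so every $P_4$ meets $N[s]$. It follows that $s'$ is complete to $X$, since otherwise $s'$, $z$ and an edge of $X$ form a $P_4$; here $z$ also has at most one neighbour in $J$.

Let $r\in N(X)$ have a neighbour $y\in X$. If $r\not\sim s$, then $r$ extends the path $zsa$ to a $P_4$, so $r$ is heavy. Suppose that $r\sim s$ and that $r$ is not complete to the hole. Then $r$ misses $s'$ or $a'$, so it has at most one neighbour in $J'$.
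\begin{itemize}
\item If $r\sim z$, then $r\sim s'$ because of $y$. So $r$ misses $a$ and $a'$. The path $yrsa$ shows that $y$ is heavy. Here $r$ can replace $z$ in the hole.
\item If $r\not\sim z$, then $r\not\sim s'$. The path $rys'z$ shows that $r$ dominates almost all of $J$, so $r\sim a$. The path $yrsz$ shows that $y$ is heavy, so $r\sim a'$. Here $r$ can replace $a$.
\end{itemize}
After the replacement, the component of $j$ avoids $y$. By minimality it contains some $y'\in N(X)$. This $y'$ is adjacent to the replaced vertex but not to $r$ or $s$, so it is heavy. Then $y,y'$, the replaced vertex and $r$ form a $C_4$.

So every vertex of $N(X)$ is complete to the hole, or is heavy and adjacent to $z$ or $a$. By $C_4$-freeness, $N(X)$ is a clique, a contradiction.
\end{proof}

\begin{lemma}\label{l-wit}
Every large enough independent set in a $(C_4,P_2+P_4)$-free atom has a long sequence of vertices $y_n$ for which there are a vertex $p$ and vertices $s_n$ with the following properties. The vertex $p$ is adjacent to all $y_n$ and to no $s_n$, and $s_n\sim y_m$ exactly when $n=m$. Either the $s_n$ form a clique, or they are independent and have a common neighbour $q$ that is non-adjacent to $p$ and to all $y_n$.
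\end{lemma}

\begin{proof}
By Lemma~\ref{l-p4}, assume that the set is anticomplete to a $P_4$, say $F$. Each $y_n$ is a component of $G-N[F]$. So it has non-adjacent neighbours $r_n,s_n$ with neighbours in $F$, and these have no common neighbour in $F$. Make the sequence uniform. Let $q'\cdots q$ be a shortest path in $F$ from a neighbour of the $r_n$ to a neighbour of the $s_n$.

Suppose that both $r_n$ and $s_n$ have other neighbours $y_m$. By $C_4$-freeness, we may assume that $r_n\sim y_m$ exactly for $m\le n$, and that $s_n\sim y_m$ exactly for $m\ge n$. Then both sequences are cliques, $r_n\sim s_m$ exactly for $m<n$, and $q'\not\sim q$. With $g$ the neighbour of $q$ on the path, $r_1r_2$ and $gqs_3y_3$ form $P_2+P_4$.

So assume that $s_n$ has no other neighbour $y_m$. If $r_n\sim s_m$ for all $n\ne m$, we get a $C_4$. Indeed, if the $s_n$ are independent, use $r_0s_1qs_2$. Otherwise $r_0\sim r_1$, as both are adjacent to $q'$ and $s_2$, and we use $r_0r_1s_0s_1$. So $r_0$ misses the $s_m$ on one side of row $0$. On that side there are paths $y_ms_ms_ly_l$ or $y_ms_mqs_l$, and the edge $y_0r_0$ forces $r_0$ to be adjacent to the $y_m$. Take $p=r_0$.
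\end{proof}

Now consider the scheme. By $C_4$-freeness, stable letters are pairwise anticomplete, and links between clique letters are $\Hh$.

Suppose that all letters are clique letters, and let $x,y,z$ be consecutive. Any two consecutive layers contain $P_4$. So a far $x$ that misses $y$ sees $z$, and a far $z$ that misses $y$ sees $x$. Two links $+$ now give the $C_4$ $yzxy$, and two links $-$ give the $C_4$ $yxzy$. So the signs alternate, and all letters at distance two have both arcs. By (S2), four consecutive letters then give a $C_4$.

So there is a stable letter. At most three consecutive letters are stable, since four give $P_2+P_4$. Apply Lemma~\ref{l-wit} to every stable letter under consideration. We write $p,q,s_n$ for the vertices obtained for $y$, and $s^w_n$ for those obtained for another letter $w$. A vertex with two neighbours in $Y$ is adjacent to $p$. A vertex adjacent to $p$ and $s_n$ is adjacent to $y_n$.

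\setcounter{cl}{0}
\claim{Let a stable letter $y$ have a link $\Hh$ or $\C$ to a clique letter $z$. Then the $s_n$ are independent, $Z$ is complete to $\{p,q\}$, and $s_n$ and $y_n$ have the same trace on $Z$.}
We know that $Z$ is complete to $p$. Suppose that the $s_n$ form a clique. For a link $\Hh$, an edge of $Z$ is anticomplete to a path $y_ns_ns_my_m$ on the side that it misses. For a link $\C$, we have $z_n\not\sim s_n$. To avoid a $C_4$, $z_n$ misses the $s_m$ on one side. Then two of them are anticomplete to $y_0z_1z_0y_1$. So the $s_n$ are independent.

Suppose that a vertex $z$ is adjacent to $y_n$ but not to $s_n$. Take another neighbour $y_m$ and a non-neighbour $y_l$. Then $y_ls_l$ and $s_ny_nzy_m$ form $P_2+P_4$. So the traces agree, and hence $z\sim q$.\qedc

\claim{No link between a stable letter $y$ and a clique letter $z$ is $\M$.}
Suppose that one is, and let $w$ follow $z$. If $p$ is complete to $Z$, then $z_n\not\sim s_m$ for $n\ne m$. So $z_0z_1$ with $y_2s_2s_3y_3$, or $y_0s_0$ with $y_1z_1z_2y_2$, is $P_2+P_4$. Hence $p$ is anticomplete to $Z$.

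If $w_0\sim p$, then $C_4$-freeness gives $w_0\sim y_n\iff w_0\sim z_n$ for all $n$, contrary to (S3). So $W$ is anticomplete to $p$, and hence to $Y$. The edge $py_0$ shows that $Z\cup W$ is $P_4$-free. So $w$ is stable and $zw$ is $\Hh$.

On the side where $w_0$ misses $z$, the edge $w_0s^w_0$ must have a neighbour in each path $y_nz_nz_my_m$. By Claim~1, $s^w_0$ is adjacent to the $y_n$ on that side. Then two vertices $s^w$ and two vertices of $Y$ form a $C_4$.\qedc

\claim{Stable and clique letters alternate.}
Suppose that $y,z,w$ are consecutive, with $y$ stable and $z,w$ clique letters. Take non-adjacent vertices $z,w$. By Claim~1, $w$ misses $p$ or $q$. On the side that $z$ sees, an edge of $W$ must have a neighbour in the paths $s_ny_npy_m$ and $y_ns_nqs_m$. So $w$ has two neighbours among the $y_n$ or two among the $s_n$ on that side, giving a $C_4$ with $z$.

Suppose that $x,y,z$ are consecutive, with $x,y$ stable and $z$ a clique letter. Let some vertex $z$ be adjacent to $x_n$ but not to $y_n$. By $C_4$-freeness, $p$ is complete to $X$, and $q$ and $s_n$ are anticomplete to $X$. Then $x_my_m$ and $x_ny_ns_nq$ form $P_2+P_4$. Otherwise, by (S3), some $z$ is adjacent to $y_n$ but not to $x_n$. Take another neighbour $y_m$ and a non-neighbour $y_l$. Then $x_ly_l$ and $x_ny_nzy_m$ form $P_2+P_4$.\qedc

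\claim{The clique layers together form a clique. For each stable letter $y$, no $P_4$ in the scheme is anticomplete to $y_0$.}
Let $w\ne y$ be stable. By $C_4$-freeness, there are no edges between different rows among the vertices $y_n,s_n,w_n,s^w_n$. The edge $w_0s^w_0$ has neighbours in $s_1y_1py_2$ and in $y_1s_1qs_2$. So one of $p,q$ is complete to $W$, and the other to the $s^w_n$. By Claim~1, every vertex $c$ of a clique layer is therefore adjacent to $p$ and $q$. Thus these vertices form a clique, and $c\sim y_n\iff c\sim s_n$.

It remains to show that $s_0\not\sim w_0$, since then the edge $y_0s_0$ has the same non-neighbours in the scheme as $y_0$. Suppose that $s_0\sim w_0$. Then $p\not\sim w_0$, so $q\sim w_0$ and $p\sim s^w_0$. If $s_0\not\sim s^w_0$, then $y_0s_0w_0s^w_0$ is a $C_4$, or is a $P_4$ anticomplete to $y_1s_1$. If $s_0\sim s^w_0$, then $C_4$-freeness gives these two vertices the same neighbours in the clique layers. The same then holds for $y_0$ and $w_0$, and by uniformity for every row. This contradicts (S3).\qedc

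Let $v,x,y,z,w$ be consecutive, with $y$ stable. By (S2), we can choose vertices $v,x,y,z$ so that $v$ and $y$ have different single neighbours in $\{x,z\}$. They form a $P_4$. If $x\nto w$, we can choose $w$ anticomplete to it, contrary to Claim~4. So $x\to w$, and by reversal $v\to z$. Now choose $v,x,y,z,w$ with all four consecutive pairs non-adjacent. Then $y$ is anticomplete to the path $vzxw$, again contrary to Claim~4. This completes the proof of Theorem~\ref{t-atoms}.

\section{Atoms of Unbounded Clique-Width}

\begin{proof}[Proof of Theorem~\ref{t-unb}]
Take a wall with bipartition $(A,B)$ and subdivide each edge once. Let $I$ be the set of new vertices. Both graphs below arise from it by a bounded number of complementations and the addition of at most one vertex. So their clique-width is unbounded.

For the first class, make $A$ and $B$ cliques. Every edge meets $A$ or $B$, so there is no $3P_2$. An induced $C_4$ would contain some $i\in I$ and its two neighbours, but these have no other common neighbour. Every clique lies in $A$, lies in $B$, or consists of a vertex of $I$ and at most one of its neighbours. Deleting such a set leaves a connected graph.

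For the second class, make $K=A\cup B$ a clique, complement the edges between $K$ and $I$, and add a vertex $x$ with $N(x)=I$. Each vertex of $I$ now has exactly two non-neighbours in $K$.

The common neighbourhood of two non-adjacent vertices is a subset of $I$, a subset of $K$, or a subset of $K$ together with the isolated vertex $x$. So there is no $W_4$. An edge between $K$ and $I$ is anticomplete only to vertices of $I$, and any other edge is anticomplete to at most two vertices. So there is no $P_2+P_3$.

Finally, a clique $Q$ has at most one vertex in $I$. If $x\in Q$, then $K$ keeps the rest of the graph connected. Otherwise $x$ and $I\sm Q$ form a connected set that dominates $K$. So the graph is an atom.
\end{proof}

\section{The Proof of Theorem~\ref{t-main}}\label{s-main}

Equivalence preserves boundedness of clique-width. By the classification in~\cite{DJP}, every pair is known to give unbounded clique-width, or is known to give bounded clique-width and is covered by (i)--(vii), or is equivalent to one of the five pairs of Theorem~\ref{t-five}. Conversely, every pair in (i)--(vii) is covered by the bounded cases of~\cite{DJP} or by Theorem~\ref{t-five}. This proves the first part.

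For the second part, the classification in~\cite{DMNPR} agrees with our statement on all pairs that it decides. Its undecided pairs are those equivalent to the five pairs above, for which the whole class has bounded clique-width, and the following nine:
\begin{itemize}
\item $(\dia,P_6)$;
\item $(C_4,H)$ for $H\in\{P_1+2P_2,\ P_2+P_4,\ 3P_2\}$;
\item $(W_4,H)$ for $H\in\{2P_2,\ P_2+P_3,\ P_5\}$;
\item $(\pg,H)$ for $H\in\{P_2+P_3,\ P_5\}$.
\end{itemize}
As $P_1+2P_2\ssi P_2+P_4$ and $2P_2\ssi P_5$, Theorem~\ref{t-atoms} covers seven of them. Theorem~\ref{t-unb} covers the other two.\hfill$\square$

\section{Conclusions}

Boundedness of clique-width is now decided for every bigenic class and for the atoms of every such class. With~\cite{KR,OS,T}, it follows that {\sc Colouring} is polynomial-time solvable on each class in Theorems~\ref{t-five} and~\ref{t-atoms}, including $(W_4,P_5)$-free graphs.

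Except for paraglider-free atoms, our proofs use compactness and Ramsey's theorem and give no explicit bounds. It would be useful to have small bounds and direct decompositions. Duron, M\"ahlmann and Toru\'nczyk~\cite{DMT} ask whether every class that excludes all $(m,r)$-patterns, for some $m$ and $r$, has bounded clique-width. We do not answer this. By the proof of Theorem~\ref{t-tool}, a hereditary counterexample must contain a scheme that is not splittable.

\end{document}
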